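\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Hf}{{\mathbb H}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\e}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\vp}{\varphi}
\newcommand{\D}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\loc}{\operatorname{loc}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
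\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Optimal free boundary regularity for almost minimizers]{Optimal regularity of the free boundary for almost minimizers of a sublinear system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider vector-valued almost minimizers, with gauge $\omega$, of
$$\int_D\left(|\D\uu|^2+\la_+(x)|\uu^+|^{p}+\la_-(x)|\uu^-|^{p}\right)dx,\qquad 0\le p<2,$$
and of its isotropic analogue. If $\omega(r)=Cr^\al$ with $0<\al<2$, the regular part of the free boundary is of class $C^{1,\al/2}$, and every $C^{1,\al/2}$ hypersurface locally arises in this way. For a general gauge the regular part is Reifenberg flat at the rate $\sqrt\omega$, and for $p>0$ this is again a characterization. Sharp Dini conditions for $C^1$ regularity and for finite area follow.
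\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The energy}
Let $D\subset\R^n$ be open, $n\ge2$, $m\ge1$ and $0\le p<2$. For $\vv:D\to\R^m$ put
$$J(\vv;U):=\int_U\left(|\D\vv|^2+F(x,\vv)\right)dx,$$
where the potential is one of
\begin{align*}
F(x,\vv)&=\la_+(x)|\vv^+|^p+\la_-(x)|\vv^-|^p&&\text{(the \emph{split} case)},\\
F(x,\vv)&=\la_+(x)|\vv|^p,\quad \la_-:=\la_+&&\text{(the \emph{isotropic} case)}.
\end{align*}
The parts $\vv^\pm$ are taken componentwise, $1/M\le\la_\pm\le M$, and $0^0:=0$.

For $p=1+q$ with $0<q<1$, the split energy is that of De Silva, Jeon and Shahgholian \cite{DJS}, with their factor $2/(1+q)$ absorbed in $\la_\pm$. Its minimizers solve the sublinear system of \cite{FSW}; see \cite{FK} for higher regularity. The value $p=1$ gives a system of obstacle type, and $p=0$ gives the Bernoulli problem. For $p<1$ the energy is not convex; vectorial minimizers with $0<p<1$ are treated in \cite{DJS25}.

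\subsection{Almost minimizers}
A \emph{gauge} is a nondecreasing function $\omega\ge0$ with $\omega(0+)=0$.

\begin{definition}[Almost minimizers]
A map $\uu\in W^{1,2}(D;\R^m)$ is an almost minimizer with gauge $\omega$ if
\begin{equation}\label{eq:am}
J(\uu;B_r(x_0))\le(1+\omega(r))\,J(\vv;B_r(x_0))
\end{equation}
whenever $B_r(x_0)\Subset D$ and $\vv-\uu\in W^{1,2}_0(B_r(x_0))$.
\end{definition}

By a \emph{modulus} we mean a positive nondecreasing function $\si$ with $\si(0+)=0$ such that $r^{-\gamma}\si(r)$ is nonincreasing for some $\gamma\in(0,1)$. Our standing assumption is that, for some modulus $\si$,
\begin{equation}\label{eq:sigma}
\omega(r)\le\si(r)^2,\qquad|\la_\pm(x)-\la_\pm(y)|\le\si(|x-y|).
\end{equation}
Locally this allows all gauges and all continuous coefficients. Indeed, a bounded gauge $\si_0\not\equiv0$ is dominated by the modulus $\sup_{t>0}\min\{1,(r/t)^\gamma\}\si_0(t)$. Almost minimizers are continuous (Lemma~\ref{lem:holder}), and their free boundary is $\Gamma(\uu):=D\cap\p\{|\uu|>0\}$.

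The central theorem of \cite{DJS} concerns $1<p<2$, $\omega(r)=r^\al$ and $\al$-H\"older coefficients. It says that the regular part of $\Gamma(\uu)$ is relatively open and that its normal is H\"older continuous. The exponent is not explicit: it depends on the constant in an epiperimetric inequality. The case $p=1$ is in \cite{DJS22}. For $p=0$ and $m=1$, regularity was proved by David, Engelstein and Toro \cite{DET} and by De Silva and Savin \cite{DS20}, whose argument reaches the exponent $\al/(n+4)$. Dini gauges were suggested in \cite{DT}, and a Weiss-type formula under Dini conditions appears in \cite{Sob}.

We determine the optimal exponent for all these problems at once, and we describe the regular free boundaries for general gauges.

\subsection{Main results}
Set
$$\ka:=\frac2{2-p},\qquad h(t):=\max(t,0)^\ka,\qquad\be_\pm(x):=\left(\frac{\la_\pm(x)}{\ka^2}\right)^{\ka/2}.$$
Let $\mathbb S$ be the set of unit vectors of $\R^m$; in the split case we keep only those with nonnegative components. The \emph{half-space solutions} at $x_0$ are
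$$\Hf_{x_0}:=\{x\mapsto\pm\be_\pm(x_0)h(x\cdot\nu)\ee\,:\,|\nu|=1,\ \ee\in\mathbb S\}.$$
We measure the distance to them by
$$\cF(x_0,r):=\min_{\HH\in\Hf_{x_0}}\|\uu_{x_0,r}-\HH\|_{L^2(B_1)},\qquad\uu_{x_0,r}(x):=\frac{\uu(x_0+rx)}{r^\ka}.$$

\begin{definition}[Regular set]
$\cR_\uu$ is the set of all $x_0\in\Gamma(\uu)$ such that $\liminf_{r\to0}\cF(x_0,r)=0$.
\end{definition}

\begin{remark}
Every regular point of \cite{DJS} belongs to $\cR_\uu$. At such a point some blowup has the form $\be_+(x_0)h(x\cdot\nu)\ee$ with $|\ee|=1$, and it solves the system with frozen coefficients. Substitution gives $|\ee^+|\in\{0,1\}$, and also $\la_-(x_0)=\la_+(x_0)$ if $\ee^+=0$. So the blowup lies in $\Hf_{x_0}$. Unlike \cite{DJS}, we assume nothing about the vanishing order at $x_0$.
\end{remark}

\begin{theorem}[Optimal regularity of the regular set]\label{thm:holder}
Let $0\le p<2$ and $0<\al<2$. Let $\uu$ be an almost minimizer with gauge $Cr^\al$ and coefficients $\la_\pm\in C^{0,\al/2}$. Then $\cR_\uu$ is relatively open in $\Gamma(\uu)$ and is locally a $C^{1,\al/2}$ hypersurface.

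Conversely, near any of its points, every $C^{1,\al/2}$ hypersurface is the regular set of an almost minimizer with constant coefficients and a gauge of this form.
\end{theorem}

A dilation turns the gauge $Cr^\al$ into $r^\al$, so $\al/2$ is also optimal under the exact hypotheses of \cite{DJS}. Theorem~\ref{thm:holder} is a special case of the next two theorems.

\begin{definition}[Flat sets]
An open set $\Omega$ is \emph{$\si$-flat near $x_0\in\p\Omega$, with constant $L$,} if the following holds for some $r_1>0$. For all $y\in\p\Omega\cap B_{r_1}(x_0)$ and $0<r<r_1$ there is a unit vector $\nu=\nu(y,r)$ such that, for $x\in B_r(y)$,
\begin{equation}\label{eq:flat}
\begin{aligned}
(x-y)\cdot\nu>L\si(r)r\ &\Longrightarrow\ x\in\Omega,\\
(x-y)\cdot\nu<-L\si(r)r\ &\Longrightarrow\ x\notin\Omega.
\end{aligned}
\end{equation}
\end{definition}

\begin{theorem}[Flatness for general gauges]\label{thm:flat}
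Let $0\le p<2$ and let $\uu$ be an almost minimizer satisfying \eqref{eq:sigma}. There are $\bar\e,C>0$, depending only on $n,m,p,M,\gamma$, with the following property. Suppose that $x_0\in\Gamma(\uu)$, $B_r(x_0)\subset D$ and
$$\cF(x_0,r)+\si(r)\le\bar\e.$$
Then $\Gamma(\uu)\cap B_{r/20}(x_0)\subset\cR_\uu$, and $\{|\uu|>0\}$ is $\si$-flat near $x_0$ with constant $C(1+\cF(x_0,r)/\si(r))$.

In particular, $\cR_\uu$ is relatively open in $\Gamma(\uu)$, and $\{|\uu|>0\}$ is $\si$-flat near each point of $\cR_\uu$.
\end{theorem}

The proof needs no monotonicity formula, epiperimetric inequality or regularity theory for minimizers. It follows De Giorgi's excess decay scheme, which gives the analogous results for almost minimal sets \cite{Tam,AP}. The excess comes from the completion of the square of Modica and Mortola \cite{MM}. We linearize by inner variations, as in Allard's theory and its Allen--Cahn version \cite{Wan}, and arrive at a degenerate equation familiar from \cite{DS21}. The main new ingredient is a Caccioppoli inequality for the excess that does not require convexity (Proposition~\ref{prop:cacc}).

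\begin{theorem}[Flat sets are free boundaries]\label{thm:conv}
Let $\Omega$ be $\si$-flat near $x_0$ with constant $L$, and let $\la_\pm$ be constant. Assume that $0<p<2$, or that $p=0$ and $\si(r)=r^\gamma$. Then, in some ball $D$ centered at $x_0$, there is an almost minimizer $\uu$ with gauge $C(n,p,\gamma)L^2\si^2$ such that
$$\{|\uu|>0\}=\Omega\cap D,\qquad\cR_\uu=\Gamma(\uu)=\p\Omega\cap D.$$
\end{theorem}

\begin{corollary}[Sharp Dini conditions]\label{cor:dini}
Let $\uu$ be as in Theorem~\ref{thm:flat}.
\begin{enumerate}
\item If $\int_0^1\si(r)\frac{dr}r<\infty$, then $\cR_\uu$ is locally a $C^1$ hypersurface.
\item If $\int_0^1\si(r)^2\frac{dr}r<\infty$, then $\cR_\uu$ is locally a bi-Lipschitz image of an open subset of $\R^{n-1}$.
\end{enumerate}
Let $p>0$. If the first integral diverges, some almost minimizer with constant coefficients and gauge $\si^2$ has a regular point at which $\Gamma(\uu)$ has no tangent plane. If the second diverges, some such almost minimizer has a nonempty regular set with infinite $\mathcal H^{n-1}$ measure in every ball centered on it.
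\end{corollary}

Thus $C^1$ regularity is governed by the Dini condition on $\sqrt\omega$, not on $\omega$. For solutions of the obstacle problem, the corresponding role of the Dini condition on the right-hand side was found by Blank \cite{Bla}. We do not prove Theorem~\ref{thm:conv} for $p=0$ and general $\si$, and we do not study $\Gamma(\uu)\setminus\cR_\uu$.

\subsection{Plan of the paper}
Section~\ref{sec:basic} collects the basic estimates. Section~\ref{sec:cacc} contains the Caccioppoli inequality, and Section~\ref{sec:imp} the improvement of flatness. Theorem~\ref{thm:flat} is proved in Section~\ref{sec:reg}. In Section~\ref{sec:ex} we prove Theorem~\ref{thm:conv} and deduce Theorem~\ref{thm:holder} and Corollary~\ref{cor:dini}. Appendix~\ref{sec:lin} treats the linearized equation.

\subsection{Notation}
We write $x=(x',x_n)$, $B_r=B_r(0)$ and $B_r^+=B_r\cap\{x_n>0\}$. The last coordinate vector of $\R^n$ is $e_n$, and the first one of $\R^m$ is $\ee_1$. A constant is \emph{universal} if it depends only on $n,m,p,M,\gamma$. We put
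$$s:=2\ka-2=\ka p,\qquad g(t):=\ka t^{p/2}\ \ (t\ge0),\qquad\HH_{\nu,\ell,\ee}(x):=h(x\cdot\nu+\ell)\,\ee,$$
where always $|\nu|=1$ and $\ee\in\mathbb S$. Note that $g$ is nondecreasing and that $h'=g(h)$ away from $0$. As functions of $x$, $h$ and $h'$ stand for $h(x_n)$ and $h'(x_n)$.

A \emph{cutoff between $B_r$ and $B_R$} is a function $\eta\in C_c^\infty(B_R)$ with $0\le\eta\le1$, $\eta=1$ on $B_r$ and $|\D\eta|^2\le C(R-r)^{-2}\eta$.

We let $\cA_\de(B_R)$ be the class of maps in $W^{1,2}(B_R)$ that satisfy \eqref{eq:am} with $\de^2$ in place of $\omega(r)$, for some coefficients with
$$\ka^2M^{-2}\le\la_\pm\le\ka^2M^2,\qquad|\la_+-\ka^2|\le\de.$$
These conditions are preserved by the rescalings $\uu\mapsto\uu_{y,t}$. Under \eqref{eq:sigma},
\begin{equation}\label{eq:resc}
\uu_{y,r}/\be_+(y)\in\cA_{C\si(r)}(B_{10})\qquad\text{if }B_{10r}(y)\subset D,
\end{equation}
the new coefficients being $\ka^2\la_\pm(y+r\,\cdot)/\la_+(y)$.

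\section{Continuity and non-degeneracy}\label{sec:basic}

In this section we show that an almost minimizer which is $L^2$-close to a half-space solution has almost the same zero set. We use two standard iteration facts; see \cite[Lemma 6.1]{Giu} and \cite[Lemma 3.4]{HL}.
\begin{itemize}
\item[(I1)] Let $f\ge0$ be bounded, and let $f(r)\le\theta f(R)+K(R-r)^{-k}$ for $R_0\le r<R\le R_1$, where $\theta<1$. Then $f(R_0)\le C(\theta,k)K(R_1-R_0)^{-k}$.
\item[(I2)] Let $f\ge0$ be nondecreasing, and let $f(\rho)\le C_1((\rho/r)^n+\theta)f(r)+Kr^{n-1}$ for $0<\rho\le r\le1$. If $\theta$ is small in terms of $C_1$ and $n$, then $f(\rho)\le C(f(1)+K)\rho^{n-1}$.
\end{itemize}

\begin{lemma}\label{lem:holder}
There are universal $\de_0\in(0,1)$ and $C$ such that every $\uu\in\cA_{\de_0}(B_8)$ satisfies
$$J(\uu;B_7)\le C\|\uu\|_{L^2(B_8)}^2,\qquad\|\uu\|_{C^{0,1/2}(B_6)}\le C\left(1+\|\uu\|_{L^2(B_8)}\right).$$
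\end{lemma}

\begin{proof}
Let $7\le r<R\le15/2$, and let $\eta$ be a cutoff between $B_r$ and $B_R$. The competitor $(1-\eta)\uu$ gives
$$J(\uu;B_r)\le4J(\uu;B_R\setminus B_r)+C(R-r)^{-2}\|\uu\|^2_{L^2(B_8)}.$$
Adding $4J(\uu;B_r)$ to both sides and using (I1), we get the first estimate.

Next fix $y\in B_6$ and put $f(r):=\int_{B_r(y)}(|\D\uu|^2+|\uu|^2)$ for $r\le1$. Let $\ww$ be the harmonic replacement of $\uu$ in $B_r(y)$. By Poincar\'e's inequality, $\int_{B_r(y)}(|\D\ww|^2+|\ww|^2)\le Cf(r)$. Since $|\ww|^p\le\de_0^2|\ww|^2+C(\de_0)$, almost minimality yields
$$\int_{B_r(y)}|\D(\uu-\ww)|^2\le\int_{B_r(y)}\left(\de_0^2|\D\ww|^2+C|\ww|^p\right)\le C\de_0^2f(r)+C(\de_0)r^n.$$
As $|\D\ww|^2+|\ww|^2$ is subharmonic, $f(\rho)\le C((\rho/r)^n+\de_0^2)f(r)+C(\de_0)r^n$ for $\rho\le r$. We conclude by (I2) and Morrey's theorem.
\end{proof}

\begin{lemma}\label{lem:GN}
Let $\zz\in W^{1,2}(B_6)$, $K:=\int_{B_6}(|\D\zz|^2+|\zz|^p)$ and $\vartheta:=(2-p)/n$. If $K\le c(n,p)$, then $\int_{B_6}|\zz|^2\le CK^{1+\vartheta}$.
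\end{lemma}

\begin{proof}
Assume $K>0$ and put $t=K^{1/2}$. Then $\int\min(|\zz|,t)^2\le t^{2-p}K\le K^{1+\vartheta}$. The set $S=\{|\zz|>t\}$ satisfies $|S|\le K^{1-p/2}\le|B_6|/2$. The Sobolev--Poincar\'e and H\"older inequalities give $\int((|\zz|-t)^+)^2\le C|S|^{2/n}K\le CK^{1+\vartheta}$.
\end{proof}

\begin{lemma}[Non-degeneracy]\label{lem:sep}
For each $\tau\in(0,1)$ there is $\e_\tau>0$ with the following property. If $\uu\in\cA_{\de_0}(B_8)$, $|\ell|\le1$ and $\|\uu-\HH_{\nu,\ell,\ee}\|_{L^2(B_8)}\le\e_\tau$, then in $B_5$ we have $|\uu-\HH_{\nu,\ell,\ee}|\le\tau$ and
$$\uu\ne0\ \text{ where }x\cdot\nu+\ell\ge\tau,\qquad\uu=0\ \text{ where }x\cdot\nu+\ell\le-\tau.$$
\end{lemma}

\begin{proof}
By the H\"older estimate, smallness in $L^2$ implies smallness in $L^\infty(B_5)$. This gives the first two claims.

Let $y\in B_5$ satisfy $y\cdot\nu+\ell\le-\tau$, and put $X(t):=\|\uu_{y,t}\|^2_{L^2(B_8)}$. Then $X(\tau/8)\le C(\tau)\e_\tau^2$. Lemmas~\ref{lem:holder} and~\ref{lem:GN}, applied to $\uu_{y,t}$, give $X(t/2)\le CX(t)^{1+\vartheta}$ whenever $X(t)$ is small. If $\e_\tau$ is small, it follows that $X(2^{-k}\tau/8)\to0$. Hence $\uu(y)=0$.
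\end{proof}

We say that $\uu$ is \emph{$\de$-minimal} in $B_R$ if $J(\uu;B_R)\le J(\vv;B_R)+\de^2$ for all $\vv\in\uu+W_0^{1,2}(B_R)$. This property passes to smaller balls. A map in $\cA_\de(B_8)$ is $\de J(\uu;B_7)^{1/2}$-minimal in $B_7$. The next lemma will reduce the system to a scalar problem.

\begin{lemma}\label{lem:cut}
Let $\uu$ be $\de$-minimal in $B_{R+1}$. Let $\yy:=\uu^+$ in the split case and $\yy:=u_1^+\ee_1$ in the isotropic case, and put $\zz:=\uu-\yy$. Then
$$J(\uu;B_R)\le J(\tilde\yy;B_R)+\de^2+C\int_{B_{R+1}}|\zz|^2\qquad\text{for all }\tilde\yy\in\yy+W^{1,2}_0(B_R).$$
\end{lemma}

\begin{proof}
Extend $\tilde\yy$ by $\yy$, take a cutoff $\eta$ between $B_R$ and $B_{R+1}$, and compare $\uu$ with $\vv:=\tilde\yy+(1-\eta)\zz$. In $B_R$ we have $\vv=\tilde\yy$. In the annulus, $F(x,\vv)\le F(x,\uu)$. There we also have $\p_j\yy\cdot\p_j\zz=\p_j\yy\cdot\zz=0$ a.e., so by convexity of the square
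\begin{equation*}
|\D\vv|^2\le|\D\yy|^2+(1-\eta)|\D\zz|^2+\frac{|\D\eta|^2}{\eta}|\zz|^2\le|\D\uu|^2+C|\zz|^2.\qedhere
\end{equation*}
\end{proof}

\section{A Caccioppoli inequality for the excess}\label{sec:cacc}

This section deals with scalar functions. For a bounded $b\ge0$ in $W^{1,2}$ put
$$A[b]:=\D b-g(b)e_n,\qquad\Phi(t):=\int_0^tg.$$
Then $A[h]=0$, and
\begin{equation}\label{eq:MM}
|\D b|^2+\ka^2b^p=|A[b]|^2+2\p_n\Phi(b).
\end{equation}
So the energy and the \emph{excess} $\int|A[b]|^2$ differ by a quantity that depends only on the trace of $b$.

\begin{proposition}\label{prop:cacc}
Let $a\in W^{1,2}(B_4)$ be continuous, with $0\le a\le K$. Suppose that $\|a-h\|_{L^2(B_4)}\le\e$, that $|\la-\ka^2|\le\e$ in $B_4$, and that
$$\int_{B_4}\left(|\D a|^2+\la a^p\right)\le\int_{B_4}\left(|\D b|^2+\la b^p\right)+\e^2$$
for all nonnegative $b\in a+W^{1,2}_0(B_4)$. Then
$$\|A[a]\|_{L^2(B_2)}+\|a-h\|_{L^{\frac{2n}{n-1}}(B_2)}+\|a^p-h^p\|_{L^1(B_2)}\le C(n,p,K)\,\e.$$
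\end{proposition}

\begin{proof}
Write $A:=A[a]$, $Z:=(a-h)^2$ and $P:=(a-h)(g(a)-g(h))\ge0$. Set
$$E(r):=\|A\|_{L^2(B_r)},\qquad Q(r):=\|Z\|_{L^{\frac n{n-1}}(B_r)}+\int_{B_r}P+\e\int_{B_r}|a^p-h^p|.$$
Throughout, $2\le r<R\le4$, $d:=R-r$, and $\eta$ is a cutoff between $B_r$ and $B_R$.

\medskip\noindent\emph{Step 1.} We show, without using minimality, that
\begin{equation}\label{eq:Q}
Q(r)\le Cd^{-1}\e\,(\e+E(R)).
\end{equation}
Since $\D(a-h)=A+(g(a)-g(h))e_n$, we have
$$\D Z=2(a-h)A+2Pe_n.$$
Testing the last component with $\eta$ gives
$$2\int\eta P=-\int Z\,\p_n\eta-2\int\eta(a-h)A_n\le Cd^{-1}\e^2+2\e E(R).$$
Because $P\ge0$, it follows that $\int|\D(\eta Z)|\le Cd^{-1}\e^2+C\e E(R)$. With the Sobolev inequality in $W^{1,1}$, this bounds the first two terms of $Q(r)$.

For the third term, let $Y:=|\Phi(a)-\Phi(h)|\le C|a-h|$. Then
$$\p_nY=\operatorname{sgn}(a-h)\,g(a)A_n+\ka^2|a^p-h^p|.$$
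Testing with $\eta$ gives $\int\eta|a^p-h^p|\le Cd^{-1}\e+CE(R)$. This proves \eqref{eq:Q}.

\medskip\noindent\emph{Step 2.} Suppose that $b$ lies pointwise between $a$ and $h$, and that $b-a\in W_0^{1,2}(B_R)$. Then $|a^p-b^p|\le|a^p-h^p|$, and $A[b]=A$ a.e. on $\{b=a\}$. By minimality and \eqref{eq:MM},
\begin{equation}\label{eq:comp}
\int_{\{b\ne a\}}|A|^2\le\int_{\{b\ne a\}}|A[b]|^2+\e^2+Q(R).
\end{equation}
We will use one such competitor on $\{a>h\}$ and another on $\{a<h\}$. Put $w:=a^{1/\ka}$ and $\phi:=w-x_n$. On the open set $\{a>0\}$ we have $A=\ka w^{\ka-1}\D\phi$. Since $\ka\ge1$,
\begin{equation}\label{eq:phi}
\max(w,x_n)^s\phi^2\le Z\qquad\text{in }\{x_n>0\}.
\end{equation}

\medskip\noindent\emph{Step 3.} On $\{a>h\}$, where $\phi>0$, we take $b:=h(w-\eta\phi)$. Elsewhere we take $b:=a$. Thus $b=\Theta(x,a)$ with
$$\Theta(x,t)=\min\left\{t,\ h\big((1-\eta)t^{1/\ka}+\eta x_n\big)\right\}.$$
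The function $\Theta$ is Lipschitz on $B_4\times[0,K]$, because $0\le\p_t\Theta\le1$ and $\D_x\Theta$ is bounded. So $b$ is admissible in \eqref{eq:comp}.

We have $A[b]=0$ a.e. on $\{b=0\}$, and also on $B_r\cap\{a>h\}$, where $b=h$. On $\{a>h,\ b>0\}$,
$$|A[b]|^2=\ka^2(w-\eta\phi)^s\,|(1-\eta)\D\phi-\phi\D\eta|^2\le2|A|^2+Cd^{-2}\eta\,w^s\phi^2.$$
If $x_n>0$, then $w^s\phi^2\le Z$ by \eqref{eq:phi}. If $x_n<0$, then $P=\ka w^{s+1}$, while $b>0$ means $\eta\phi<w$. Hence $\eta w^s\phi^2\le w^{s+1}\phi\le CP$ there. Now \eqref{eq:comp} gives
\begin{equation}\label{eq:up}
\int_{B_r\cap\{a>h\}}|A|^2\le2\int_{B_R\setminus B_r}|A|^2+Cd^{-2}Q(R)+\e^2.
\end{equation}

\medskip\noindent\emph{Step 4.} On $\{a<h\}$ we use a barrier. Define $T\ge0$ by $T^2=\|Z\|_{L^{n/(n-1)}(B_R)}$. We may assume $T>0$, since otherwise $a=h$ in $B_R$. If $\tau=\tau(n,p)>0$ is small enough, H\"older's inequality gives
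\begin{equation}\label{eq:tau}
\int_{B_R}|x_n|^{-s\tau}Z^{1+\tau}\le CT^{2+2\tau}.
\end{equation}
Indeed, the exponent conjugate to $\frac n{(n-1)(1+\tau)}$ tends to $n$ as $\tau\to0$. In $B_R$ set
$$\psi(x):=T\left[\left(\frac d{R-|x|}\right)^{1/\tau}-1\right]^+,\qquad b:=\max\{a,\ h(x_n-\psi)\}.$$
The function $h(x_n-\psi)$ is Lipschitz, vanishes near $\p B_R$, lies below $h$, and equals $h$ in $B_r$. So $b$ is admissible, and $\{b\ne a\}\supset B_r\cap\{a<h\}$. Moreover,
$$|\D\psi|\le\frac T{\tau d}\left(1+\frac\psi T\right)^{1+\tau}.$$
On $\{b\ne a\}$ we have $x_n-\psi>w\ge0$, so $x_n>0$ and $\psi<|\phi|$. On this set, by \eqref{eq:phi},
\begin{align*}
|A[b]|^2=\ka^2(x_n-\psi)^s|\D\psi|^2&\le Cd^{-2}x_n^s\left(T^2+T^{-2\tau}|\phi|^{2+2\tau}\right)\\
&\le Cd^{-2}\left(T^2+T^{-2\tau}x_n^{-s\tau}Z^{1+\tau}\right).
\end{align*}
From \eqref{eq:comp}, \eqref{eq:tau} and $T^2\le Q(R)$ we obtain
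\begin{equation}\label{eq:low}
\int_{B_r\cap\{a<h\}}|A|^2\le Cd^{-2}Q(R)+\e^2.
\end{equation}

\medskip\noindent\emph{Step 5.} Since $A=0$ a.e. on $\{a=h\}$, the sum of \eqref{eq:up} and \eqref{eq:low} reads
$$3E(r)^2\le2E(R)^2+Cd^{-2}Q(R)+2\e^2.$$
Use this with $(r+R)/2$ in place of $R$, and bound $Q((r+R)/2)$ by \eqref{eq:Q}. The result is
$$E(r)^2\le\tfrac23E(R)^2+Cd^{-3}\e(\e+E(R))\le\tfrac34E(R)^2+Cd^{-6}\e^2.$$
By (I1), $E(3)\le C\e$. Then $Q(2)\le C\e^2$ by \eqref{eq:Q}, which completes the proof.
\end{proof}

\section{Improvement of flatness}\label{sec:imp}

We return to the system. In the next statement the gauge may be as large as a fixed multiple of $\e^2$. This is what produces the exponent $\al/2$.

\begin{proposition}\label{prop:imp}
There is a universal $C_0$ such that for every $\rho\in(0,1)$ there is $\e_0>0$ with the following property. If
$$0<\e\le\e_0,\qquad\uu\in\cA_{\e_0\e}(B_8),\qquad\|\uu-\HH_{\nu,0,\ee}\|_{L^2(B_8)}\le\e,$$
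then there are $\nu',\ell',\ee'$ with $|\nu'-\nu|+|\ell'|\le C_0\e$ and
$$\|\uu-\HH_{\nu',\ell',\ee'}\|_{L^2(B_\rho)}\le C_0\,\rho^{\frac n2+\ka+1}\e.$$
\end{proposition}

\begin{proof}
We may take $\nu=e_n$. Consider any sequence $\uu_k\in\cA_{\de_k}(B_8)$ with
$$\|\uu_k-h\ee^k\|_{L^2(B_8)}\le\e_k\to0,\qquad\ee^k\in\mathbb S,\qquad\de_k=o(\e_k).$$
Along a subsequence we will find parameters with $|\nu_k'-e_n|+|\ell_k'|\le C_1\e_k$ and
\begin{equation}\label{eq:goal}
\limsup_{k\to\infty}\e_k^{-1}\|\uu_k-\HH_{\nu_k',\ell_k',\ee_k'}\|_{L^2(B_\rho)}\le C_1\rho^{\frac n2+\ka+1},
\end{equation}
where $C_1$ is universal. The proposition, with $C_0=2C_1$, then follows by contradiction. We drop the index $k$ and pass to subsequences freely.

\medskip\noindent\emph{Step 1. Reduction to the isotropic case.} By Lemma~\ref{lem:holder}, $J(\uu;B_7)\le C$, so $\uu$ is $C\de$-minimal in $B_7$. By Lemma~\ref{lem:sep},
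\begin{equation}\label{eq:qual}
\begin{gathered}
\uu-h\ee\to0\text{ uniformly in }B_5,\\
\uu=0\text{ eventually on each compact subset of }B_5\cap\{x_n<0\}.
\end{gathered}
\end{equation}

Suppose that we are in the split case. Since $\ee$ has nonnegative components, $|\uu^-|$ and $|\uu^+-h\ee|$ are both at most $|\uu-h\ee|$. Lemma~\ref{lem:cut} with $R=6$ and $\tilde\yy=\uu^+$ gives $\int_{B_6}(|\D\uu^-|^2+|\uu^-|^p)\le C\e^2$. By Lemma~\ref{lem:GN},
$$\|\uu^-\|_{L^2(B_6)}\le C\e^{1+\vartheta}=o(\e).$$
Given $\vv\in\uu^++W_0^{1,2}(B_5)$, apply Lemma~\ref{lem:cut} again with $R=5$ and $\tilde\yy=(|v_1|,\dots,|v_m|)$. The split energy of $\tilde\yy$ equals the isotropic energy of $\vv$. The split energy of $\uu$ is at least the isotropic energy of $\uu^+$. Hence $\uu^+$ is $o(\e)$-minimal in $B_5$ for the isotropic energy.

It is enough to prove \eqref{eq:goal} for $\uu^+$, with any unit vector $\ee'$. Indeed, replacing the components of $\ee'$ by their absolute values does not increase the distance to $\uu^+$.

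In both cases we may therefore assume that $\uu$ is $o(\e)$-minimal in $B_5$ for the isotropic energy, has bounded energy, and satisfies \eqref{eq:qual} and $\|\uu-h\ee\|_{L^2(B_5)}\le\e$. After a rotation of $\R^m$, $\ee=\ee_1$.

\medskip\noindent\emph{Step 2. Compactness.} Put $a:=u_1^+$, $\zz:=\uu-a\ee_1$ and $A:=A[a]$. Both $|a-h|$ and $|\zz|$ are at most $|\uu-h\ee_1|$. Lemma~\ref{lem:cut} with $R=4$ and $\tilde\yy=a\ee_1$ gives
\begin{equation}\label{eq:z}
\int_{B_4}\left(|\D\zz|^2+|\uu|^p-a^p\right)\le C\e^2.
\end{equation}
With $\tilde\yy=b\ee_1$, the same lemma shows that $a$ satisfies the hypotheses of Proposition~\ref{prop:cacc}, with $C\e$ in place of $\e$. Therefore
\begin{equation}\label{eq:a}
\|A\|_{L^2(B_2)}+\|a-h\|_{L^{\frac{2n}{n-1}}(B_2)}+\big\||\uu|^p-h^p\big\|_{L^1(B_2)}\le C\e.
\end{equation}

Along a subsequence, $A/\e\rightharpoonup\bar A$ in $L^2(B_2)$, and $\zz/\e\to\zeta$ weakly in $W^{1,2}(B_4)$ and strongly in $L^2(B_4)$. By \eqref{eq:qual}, $\zeta=0$ in $\{x_n<0\}$ and $\zeta_1\equiv0$.

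On compact subsets of $B_2^+$, the gradients
$$\D\frac{a-h}\e=\frac A\e+\frac{g(a)-g(h)}\e\,e_n$$
are bounded in $L^2$, because $a\to h>0$ uniformly there. With \eqref{eq:qual}, this shows that $(a-h)/\e$ converges in measure in $B_2$ to a function $v$ that vanishes in $\{x_n<0\}$. By the higher integrability in \eqref{eq:a}, the convergence is strong in $L^2(B_2)$. Thus
\begin{equation}\label{eq:lim}
\e^{-1}(\uu-h\ee_1)\to v\ee_1+\zeta\qquad\text{in }L^2(B_2).
\end{equation}

In $B_2^+$ define $\vp_1:=v/h'$, and $\vp_j:=\zeta_j/h$ for $2\le j\le m$. Since $h''=g'(h)h'$,
$$\bar A=\D v-g'(h)v\,e_n=h'\D\vp_1,\qquad h\D\vp_j=\D\zeta_j-\ka\frac{\zeta_j}{x_n}e_n.$$
Using Hardy's inequality for $\zeta_j$, we obtain
\begin{equation}\label{eq:wb}
\int_{B_2^+}x_n^{\mu_j}\left(\vp_j^2+|\D\vp_j|^2\right)\le C,\qquad\mu_1:=s,\quad\mu_j:=2\ka\ \ (j\ge2).
\end{equation}

\medskip\noindent\emph{Step 3. The linearized equations.} We claim that
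\begin{equation}\label{eq:lin}
\int_{B_2^+}x_n^{\mu_j}\D\vp_j\cdot\D\xi=0\qquad\text{for all }\xi\in C_c^\infty(B_2),\ 1\le j\le m.
\end{equation}

For $j=1$ we compare $\uu$ with $\uu^t(x):=\uu(x+t\xi(x)e_n)$. Let $J_0$ be the energy in $B_2$ with the constant coefficient $\ka^2$. A change of variables gives $J_0(\uu^t)=J_0(\uu)+tI+O(t^2)$, where
$$I:=\int\Big(2\sum_i(\p_n\uu\cdot\p_i\uu)\,\p_i\xi-\left(|\D\uu|^2+\ka^2|\uu|^p\right)\p_n\xi\Big).$$
Since $h^p$ is monotone in $x_n$, \eqref{eq:a} yields $\||\uu^t|^p-|\uu|^p\|_{L^1}\le C(\e+|t|)$. Here the constants depend on $\xi$. Minimality now gives
$$0\le tI+Ct^2+C\de(\e+|t|)+o(\e^2).$$
Taking $t=\pm\tau\e$ with $\tau>0$ arbitrary, we find $I=o(\e)$.

By \eqref{eq:z}, replacing $\uu$ with $a$ changes $I$ by $O(\e^2)$. For $a$, the integrand equals
$$2g(a)A\cdot\D\xi+2A_n\,A\cdot\D\xi-|A|^2\p_n\xi.$$
Hence $\int g(a)A\cdot\D\xi=o(\e)$, by \eqref{eq:a}. By \eqref{eq:qual}, $g(a)\to h'$ in $L^2(B_2)$, also when $p=0$. Dividing by $\e$ and passing to the limit gives \eqref{eq:lin} for $j=1$.

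For $j\ge2$, let $\uu^t(x)$ be $\uu(x)$ rotated by the angle $t\xi(x)$ in the plane of the first and $j$-th coordinates. The potential is unchanged, and
$$|\D\uu^t|^2=|\D\uu|^2+2t(u_1\D u_j-u_j\D u_1)\cdot\D\xi+t^2(u_1^2+u_j^2)|\D\xi|^2.$$
As before, $\int(u_1\D u_j-u_j\D u_1)\cdot\D\xi=o(\e)$. Now $u_1\to h$ and $u_j/\e\to\zeta_j$, weakly in $W^{1,2}$ and strongly in $L^2$. So $\int(h\D\zeta_j-\zeta_j\D h)\cdot\D\xi=0$, which is \eqref{eq:lin}.

\medskip\noindent\emph{Step 4. Conclusion.} By \eqref{eq:wb}, \eqref{eq:lin} and Lemma~\ref{lem:lin}, in $B_1^+$ we have
$$|\vp_1-c_1-c'\cdot x'|\le C|x|^2,\qquad|\vp_j-c_j|\le C|x|\quad(j\ge2),$$
with universally bounded $c_j\in\R$ and $c'\in\R^{n-1}$. Put $\mathbf c:=(0,c_2,\dots,c_m)$ and $\ww:=h'\,(c_1+c'\cdot x')\ee_1+h\,\mathbf c$. Then $|v\ee_1+\zeta-\ww|\le C|x|^{\ka+1}$ a.e. in $B_1$. Choose
$$\nu':=\frac{(\e c',1)}{|(\e c',1)|},\qquad\ell':=\e c_1,\qquad\ee':=\frac{\ee_1+\e\mathbf c}{|\ee_1+\e\mathbf c|}.$$
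Since $h$ is locally Lipschitz, $\e^{-1}(\HH_{\nu',\ell',\ee'}-h\ee_1)\to\ww$ in $L^2(B_1)$ by dominated convergence. Together with \eqref{eq:lim}, this proves \eqref{eq:goal}.
\end{proof}

\section{Regularity of the regular set}\label{sec:reg}

We now iterate Proposition~\ref{prop:imp} at a free boundary point. In this section $\uu$ is an almost minimizer in $D$ satisfying \eqref{eq:sigma}.

\begin{lemma}\label{lem:iter}
There is a universal $\e_1>0$ with the following property. Let $y\in\Gamma(\uu)$, $B_{10r}(y)\subset D$ and $|\ell|\le1$, and suppose that
$$\big\|\uu_{y,r}/\be_+(y)-\HH_{\nu,\ell,\ee}\big\|_{L^2(B_{10})}\le\e\le\e_1,\qquad\si(r)\le\e_1\e.$$
Then $|\ell|\le C\e$, and $\cF(y,t)\le C\e\,\si(t)/\si(r)$ for $0<t\le r$.
\end{lemma}

\begin{proof}
Fix a universal $\theta<1/11$ such that $C_011^{\frac n2+\ka+1}\theta\le\theta^\gamma$. Put
$$\vv_k:=\uu_{y,\theta^kr}/\be_+(y),\qquad\epsilon(k):=\e\,\si(\theta^kr)/\si(r).$$
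Then $\theta^\gamma\epsilon(k)\le\epsilon(k+1)\le\epsilon(k)$. By \eqref{eq:resc}, $\vv_k\in\cA_{C\e_1\epsilon(k)}(B_{10})$. We construct inductively $\HH_k=\HH_{\nu_k,\ell_k,\ee^k}$ with
$$|\ell_k|\le1,\qquad\|\vv_k-\HH_k\|_{L^2(B_{10})}\le\epsilon(k),$$
starting from $\HH_0=\HH_{\nu,\ell,\ee}$.

Suppose that $\HH_k$ is given. Since $0\in\Gamma(\vv_k)$, Lemma~\ref{lem:sep} gives $|\ell_k|\le\theta/2$ if $\e_1$ is small. Let $x_*:=-\ell_k\nu_k$. Then $B_8(x_*)\subset B_{10}$ and $B_{10\theta}\subset B_{11\theta}(x_*)$. Apply Proposition~\ref{prop:imp} to $\vv_k(x_*+\cdot)$ with $\rho=11\theta$, and set
$$\nu_{k+1}:=\nu',\qquad\ee^{k+1}:=\ee',\qquad\theta\ell_{k+1}:=\ell_k\,\nu_k\cdot\nu'+\ell'.$$
After rescaling,
$$\|\vv_{k+1}-\HH_{k+1}\|_{L^2(B_{10})}\le\theta^{-\frac n2-\ka}C_0(11\theta)^{\frac n2+\ka+1}\epsilon(k)\le\epsilon(k+1).$$
Moreover $|\theta\ell_{k+1}-\ell_k|\le C_0\epsilon(k)$, so $|\ell_{k+1}|\le1$ if $\e_1$ is small. This completes the induction.

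Iterating $|\ell_k|\le\theta|\ell_{k+1}|+C_0\epsilon(k)$ gives $|\ell_k|\le C\epsilon(k)$ for every $k$. In particular $|\ell|\le C\e$. It also follows that $\|\vv_k-\HH_{\nu_k,0,\ee^k}\|_{L^2(B_{10})}\le C\epsilon(k)$, which gives the bound on $\cF(y,t)$ for $\theta^{k+1}r<t\le\theta^kr$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flat}]
Replacing $\uu$ by $-\uu$ and exchanging $\la_\pm$ if necessary, we may assume that $\cF(x_0,r)$ is attained at $\be_+(x_0)\HH_{\nu,0,\ee}$. Let $y\in\Gamma(\uu)\cap B_{r/20}(x_0)$. Then $B_{r/2}(y)\subset B_r(x_0)$ and $|\be_+(y)-\be_+(x_0)|\le C\si(r)$. If $\bar\e$ is small, Lemma~\ref{lem:iter} therefore applies at $y$, with radius $r/20$ and with
$$\ell=20\,(y-x_0)\cdot\nu/r,\qquad\e=C(\cF(x_0,r)+\si(r)).$$
Writing $L_0:=1+\cF(x_0,r)/\si(r)$, we obtain
\begin{gather}
|(y-x_0)\cdot\nu|\le C(\cF(x_0,r)+\si(r))\,r,\label{eq:height}\\
\cF(y,t)\le CL_0\si(t)\qquad\text{for }0<t\le r/20.\label{eq:decay}
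\end{gather}
By \eqref{eq:decay}, $y\in\cR_\uu$.

For small $t$, uniformly in $y$, \eqref{eq:decay} shows that the pair $(y,20t)$ satisfies the hypothesis made on $(x_0,r)$. Let $\nu(y,t)$ be the direction of a half-space solution attaining $\cF(y,20t)$. By \eqref{eq:height} for this pair,
$$\Gamma(\uu)\cap B_t(y)\subset\{x:|(x-y)\cdot\nu(y,t)|\le CL_0\si(t)t\}.$$
The complement of this strip in $B_t(y)$ consists of two connected caps that do not meet $\Gamma(\uu)$. On each of them, $\uu$ vanishes either everywhere or nowhere. By Lemma~\ref{lem:sep}, for small $t$ we have $\uu\ne0$ at $y+\frac t2\nu(y,t)$ and $\uu=0$ at $y-\frac t2\nu(y,t)$. This proves \eqref{eq:flat} with $L=CL_0$.

Finally, at a regular point the hypothesis holds for some small $r$.
\end{proof}

The passage from flatness to differentiability is standard.

\begin{lemma}\label{lem:graph}
Let $\Omega$ be $\si$-flat near $x_0$ with constant $L$, and let $\Sigma(r):=L\int_0^r\si(t)\frac{dt}t$ be finite. Then $\p\Omega$ is a $C^1$ graph near $x_0$, and its inner normal $\nu(y)$ satisfies
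$$|\nu(y)-\nu(y,r)|\le C\Sigma(r),\qquad|\nu(y)-\nu(z)|\le C\Sigma(|y-z|).$$
\end{lemma}

\begin{proof}
Let $y,z\in\p\Omega$ be near $x_0$, with $|y-z|\le r/2$, and let $r/4\le t\le r/2$. Comparing \eqref{eq:flat} for the two balls $B_t(z)\subset B_r(y)$ gives $|\nu(y,r)-\nu(z,t)|\le CL\si(r)$. Summing over dyadic scales, we find that $\nu(y):=\lim_{r\to0}\nu(y,r)$ exists and satisfies both estimates. Consequently
$$|(z-y)\cdot\nu(y)|\le C|z-y|\,\Sigma(|z-y|).$$
In a small cylinder around $x_0$, each segment parallel to $\nu(x_0)$ meets $\p\Omega$, by \eqref{eq:flat}. It does so only once, by the last inequality and the continuity of $\nu$. The same inequality shows that the resulting graph is differentiable, with normal $\nu(y)$.
\end{proof}

\section{Examples of almost minimizers}\label{sec:ex}

In this section we show that the preceding results cannot be improved. The examples are powers of a regularized distance. We prove their almost minimality by a version of \eqref{eq:MM} in which the direction depends both on the point and on the value of the competitor.

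\begin{proof}[Proof of Theorem~\ref{thm:conv}]
Replacing $\si$ by $L\si$ and multiplying $\uu$ by a constant, we may assume $L=1$ and $\la_+=\ka^2$. All points below are close to $x_0$ and all radii are small. Constants depend only on $n,p,\gamma$.

\medskip\noindent\emph{Step 1. Construction.} Let $\sd$ be the signed distance to $\p\Omega$, positive in $\Omega$. By \eqref{eq:flat}, for $y\in\p\Omega$,
\begin{equation}\label{eq:d}
|\sd(x)-(x-y)\cdot\nu(y,3r)|\le Cr\si(r)\qquad\text{in }B_r(y).
\end{equation}
Take a Whitney covering of the complement of $\p\Omega$ by balls $B_{t_i/2}(x_i)$, where $t_i=|\sd(x_i)|$. Let $\chi_i$ be a subordinate partition of unity, with bounded overlap and $|D^j\chi_i|\le Ct_i^{-j}$ for $j\le2$. Let $l_i$ be the affine function in \eqref{eq:d} for $r=2t_i$ and a point $y\in\p\Omega$ nearest to $x_i$. Define $w:=\sum_i\chi_il_i$ off $\p\Omega$, and $w:=0$ on $\p\Omega$.

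Let $t=|\sd(x)|>0$. Each $l_i$ that enters the sum near $x$ is within $Ct\si(t)$ of $\sd$ on $B_{t/3}(x)$. So the gradients of these $l_i$ are unit vectors that differ by at most $C\si(t)$. It follows that, at $x$,
\begin{equation}\label{eq:w}
|w-\sd|\le Ct\si(t),\qquad\big||\D w|-1\big|\le C\si(t),\qquad|D^2w|\le C\si(t)/t.
\end{equation}
In particular $w$ is Lipschitz and $1/2\le w/\sd\le2$.

Put $u:=h(w)$ and $\uu:=u\ee_1$. Then $\{|\uu|>0\}=\Omega$ near $x_0$. By \eqref{eq:d} and \eqref{eq:w}, $\cF(y,r)\le C\si(r)$ for $y\in\p\Omega$, so all free boundary points are regular. It remains to show that, for each ball $B=B_r(\bar x)$ and each competitor $\vv$,
\begin{equation}\label{eq:def}
J(\uu;B)-J(\vv;B)\le C\si(r)^2J(\uu;B).
\end{equation}
Replacing $\vv$ by $\min\{v_1^+,\sup_Bu\}\ee_1$ preserves the trace and does not increase the energy. So we may assume that $\vv=v\ee_1$ with $0\le v\le\sup_Bu$, and that $J(\vv;B)\le J(\uu;B)=:\mathcal J$. Let $K\ge2$ be a large constant. If $\sd(\bar x)\le-Kr$, then $\mathcal J=0$ and there is nothing to prove.

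\medskip\noindent\emph{Step 2. Balls with $t:=\sd(\bar x)\ge Kr$.} In $B$ the function $w$ is comparable to $t$. By \eqref{eq:w},
$$f:=\Delta u-\tfrac p2\ka^2u^{p-1}=\ka(\ka-1)w^{\ka-2}(|\D w|^2-1)+\ka w^{\ka-1}\Delta w$$
satisfies $|f|\le C\si(t)t^{\ka-2}$. Put $\xi:=v-u$. For every $v\ge0$ we have $v^p\ge u^p+pu^{p-1}\xi-Cu^{p-2}\xi^2$, and $u^{p-2}=w^{-2}$. Hence
$$J(\vv;B)-\mathcal J\ge\int_B\left(|\D\xi|^2-2f\xi-Ct^{-2}\xi^2\right)\ge-Cr^2\int_Bf^2.$$
The last step uses Poincar\'e's inequality and fixes the choice of $K$. Since $\si(t)/t\le\si(r)/r$ and $\mathcal J\ge c\,t^{2\ka-2}|B|$, we get \eqref{eq:def}.

\medskip\noindent\emph{Step 3. Balls with $|\sd(\bar x)|<Kr$, when $p>0$.} Here $\sup_Bu\le(4Kr)^\ka$. Let $x\in\overline B$ and $0<t\le4Kr$. On $B_t(x)$, the function $w$ is within $Ct\si(r)$ of an affine function with unit gradient. If $|\sd(x)|\le2t$, this follows from \eqref{eq:d} and \eqref{eq:w}. Otherwise it follows from \eqref{eq:w} and Taylor's formula.

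Let $w_t$ be the standard mollification of $w$ at scale $t$. Then $\D w_t(x)$ is within $C\si(r)$ of that unit gradient, and $|D^2w_t(x)|\le C\si(r)/t$. Define the unit vector field
$$N(x,\tau):=\frac{\D w_t(x)}{|\D w_t(x)|},\qquad t=\tau^{1/\ka}.$$
It satisfies
\begin{equation}\label{eq:N}
|\D_xN(x,\tau)|\le C\si(r)\tau^{-1/\ka},\qquad|N(x,u(x))-\D w(x)|\le C\si(r)\ \text{ in }B\cap\Omega.
\end{equation}
For the second bound, note that if $t=w(x)>0$, then by \eqref{eq:w} the tangent affine function of $w$ at $x$ is also within $Ct\si(r)$ of $w$ on $B_{t/4}(x)$.

Set
$$V(x,\tau):=\int_0^\tau g(\tau')N(x,\tau')\,d\tau',\qquad W:=\dv_xV.$$
Since $g(\tau)\tau^{-1/\ka}=\ka\tau^{p-1}$ and $p>0$, the field $V$ is $C^1$ up to $\tau=0$, and
\begin{equation}\label{eq:W}
|W(x,\tau_1)-W(x,\tau_2)|\le C\si(r)|\tau_1^p-\tau_2^p|.
\end{equation}
For $b\in u+W_0^{1,2}(B)$ with $0\le b\le\sup_Bu$, put $A_b:=\D b-g(b)N(x,b)$, where the product is $0$ if $b=0$. Then
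\begin{align}
\dv[V(x,b)]&=\ka^2b^p+g(b)N(x,b)\cdot A_b+W(x,b),\label{eq:c1}\\
|\D b|^2+\ka^2b^p&=|A_b|^2+2\dv[V(x,b)]-2W(x,b).\label{eq:c2}
\end{align}
The integral $\int_B\dv[V(x,b)]$ is the same for all such $b$. By \eqref{eq:N}, $\|A_u\|_{L^2(B)}\le C\si(r)\mathcal J^{1/2}$.

Let $X:=\int_B|u^p-v^p|$. Integrate \eqref{eq:c1} for $b=\max(u,v)$ and for $b=\min(u,v)$, and subtract. By \eqref{eq:W},
$$\ka^2X\le\int_B\left(g(u)|A_u|+g(v)|A_v|\right)+C\si(r)X.$$
For small $r$ the last term is absorbed, so $X\le C\si(r)\mathcal J+C\mathcal J^{1/2}\|A_v\|_{L^2(B)}$. Finally, \eqref{eq:c2}, \eqref{eq:W} and Young's inequality give
$$\mathcal J-J(\vv;B)\le\|A_u\|_{L^2(B)}^2-\|A_v\|_{L^2(B)}^2+C\si(r)X\le C\si(r)^2\mathcal J.$$

\medskip\noindent\emph{Step 4. Balls with $|\sd(\bar x)|<Kr$, when $p=0$.} Now $\si$ is a power, so $\Sigma\le C\si$ in Lemma~\ref{lem:graph}. Let $N$ be the inner normal at a point of $\p\Omega$ nearest to $\bar x$. By that lemma and Step 1, $|\D w-N|\le C\si(r)$ in $B\cap\Omega$. With this constant field, \eqref{eq:c2} holds with $V=\tau N$ and $W=0$. Thus $\mathcal J-J(\vv;B)\le\|A_u\|^2_{L^2(B)}\le C\si(r)^2\mathcal J$.
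\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:holder}]
The first part follows from Theorem~\ref{thm:flat} and Lemma~\ref{lem:graph}, with $\gamma=\al/2$ and $\si(r)=Cr^{\al/2}$. Conversely, a $C^{1,\al/2}$ hypersurface locally bounds an $r^{\al/2}$-flat set, so Theorem~\ref{thm:conv} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dini}]
Statement (1) follows from Theorem~\ref{thm:flat} and Lemma~\ref{lem:graph}. Statement (2) follows from Theorem~\ref{thm:flat} and this theorem of Toro \cite{Tor}. Let $S$ be closed, and let $\theta$ be nondecreasing with $\int_0^1\theta(r)^2\frac{dr}r<\infty$. Suppose that, in every small ball $B_r(y)$ with $y\in S$ near $x_0\in S$, the set $S$ is within Hausdorff distance $\theta(r)r$ of a hyperplane through $y$. Then a neighborhood of $x_0$ in $S$ is a bi-Lipschitz image of an open subset of $\R^{n-1}$.

For the examples, let $\si_k:=\si(2^{-k})$, let $\iota_k=\pm1$, and put
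$$f(t):=c\sum_{k\ge1}\iota_k\si_k2^{-k}\sin(2^kt),\qquad\Omega:=\{x_n>f(x_1)\}.$$
Let $r=2^{-j}$. The terms with $k>j$ add up to at most $c\si(r)r$ in absolute value. The sum of the others has second derivative bounded by $Cc\si(r)/r$, because $\si_k\le2^{\gamma(j-k)}\si_j$ for $k\le j$. Hence $\Omega$ is $\si$-flat with constant $Cc$. For small $c$, Theorem~\ref{thm:conv} gives an almost minimizer near $0$, with gauge $\si^2$, whose regular set is $\p\Omega$.

At the origin and at scale $2^{-j}$, the approximating hyperplane has slope $c\sum_{k\le j}\iota_k\si_k$. If $\sum\si_k=\infty$, we can choose the signs so that both $0$ and $c$ are limit points of these slopes. Then there is no tangent plane at $0$.

Suppose now that $f$ has bounded variation on some interval. The tails of the series have arbitrarily short periods, so $f$ has bounded variation on $[0,2\pi]$. The Fej\'er means of $f'$ are then bounded in $L^1$. The $L^1$ and $L^2$ norms of lacunary trigonometric polynomials are comparable \cite[Chapter V, \S8]{Zyg}, so $\sum\si_k^2<\infty$. Therefore, if $\sum\si_k^2=\infty$, every arc of the graph of $f$ has infinite length. In that case $\p\Omega$ has infinite $\mathcal H^{n-1}$ measure in every ball centered on it.
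\end{proof}

\appendix
\section{The linearized equation}\label{sec:lin}

The following estimate is known; see \cite{STV} for much more general results. We include a short proof.

\begin{lemma}\label{lem:lin}
Let $\mu\ge0$. Suppose that $\vp\in W^{1,2}_{\loc}(B_2^+)$ satisfies $\int_{B_2^+}x_n^\mu(\vp^2+|\D\vp|^2)\le1$, and that $\int_{B_2^+}x_n^\mu\D\vp\cdot\D\xi=0$ for all $\xi\in C_c^\infty(B_2)$. Then there are $c\in\R$ and $c'\in\R^{n-1}$ such that, with $C=C(n,\mu)$,
$$|c|+|c'|\le C,\qquad|\vp(x)-c-c'\cdot x'|\le C|x|^2\quad\text{in }B_1^+.$$
\end{lemma}

\begin{proof}
Any function $\xi$ of finite weighted norm that vanishes near $\p B_2$ is an admissible test function. Indeed, since $\mu\ge0$, the translates $\xi(\cdot+te_n)\in W^{1,2}$ converge to $\xi$ in the weighted norm as $t\searrow0$. By Caccioppoli's inequality and difference quotients, each tangential derivative $\vp_\be:=\p_{x'}^\be\vp$ solves the same equation in $B_{3/2}^+$, with weighted norm at most $C_\be$.

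Put $m_\be(t):=\sup_{|x'|\le1}|\vp_\be(x',t)|$. The Sobolev embedding in $x'$ gives $\int_0^1t^\mu m_\be(t)^2\,dt\le C_\be$, and interior estimates give $m_\be(1)\le C_\be$. Since test functions need not vanish on $\{x_n=0\}$,
\begin{equation}\label{eq:flux}
x_n^\mu\,\p_n\vp_\be(x',x_n)=-\int_0^{x_n}t^\mu\Delta_{x'}\vp_\be(x',t)\,dt.
\end{equation}
By the Cauchy--Schwarz inequality, $|\p_n\vp_\be|\le C_\be x_n^{(1-\mu)/2}$. Integrating down from $x_n=1$, we get $m_\be(t)\le C_\be t^{-\mu/2}$.

Suppose that $m_\be(t)\le C_\be t^{-k}$ for all $\be$, where $0\le k\le\mu/2$. Then \eqref{eq:flux} gives $|\p_n\vp_\be|\le C_\be x_n^{1-k}$, and so $m_\be(t)\le C_\be t^{-\max(k-1,0)}$. After finitely many steps, all $\vp_\be$ are bounded and $|\p_n\vp_\be|\le C_\be x_n$. Thus $|\vp(x)-\vp(x',0)|\le Cx_n^2$, and Taylor's formula for $\vp(\cdot,0)$ completes the proof.
\end{proof}

\end{document}
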